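\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}


\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\inv}{^{-1}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\GEN}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{Non-trivial units, group identities and free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be an arbitrary group and $T$ its set of torsion elements. We prove that the unit group $U(\Z G)$ satisfies a
group identity if and only if $G$ does, $T$ is an abelian group or a Hamiltonian $2$-group whose subgroups are normal in
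$G$, and $U(\Z G)=U(\Z T)G$. For elementary amenable groups and for residually finite groups, we obtain the same
characterization of the absence of non-abelian free subgroups in $U(\Z G)$. If $G$ is torsion-free and elementary
amenable, then over every field each non-trivial unit generates with $G$ a group containing a non-abelian free subgroup.
\end{abstract}

\section{Introduction}

A group satisfies a {\em group identity} if some non-trivial element of a free group takes only the value $1$ on it.
Such a group contains no {\em free pair}, that is, no basis of a free subgroup of rank $2$. Hartley and Pickel \cite{HP}
proved that, for a finite group $G$, the unit group $U(\Z G)$ contains a free pair unless $G$ is abelian or a
Hamiltonian $2$-group. They also considered the problem for infinite groups. They showed that if $G$ is
solvable-by-finite and $U(\Z G)$ has no free pair, then the following condition holds.
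\begin{itemize}
\item[(C1)] The torsion elements of $G$ form a subgroup $T$, which is abelian or a Hamiltonian $2$-group, and every
subgroup of $T$ is normal in $G$.
\end{itemize}
The hypothesis on $G$ was removed by Marciniak and Sehgal \cite{MS}. The same condition appears in Sehgal's work on the
solvability of $U(\Z G)$ \cite[Chapter VI]{Se}, and it has analogues in the study of group identities on the units of
group algebras \cite{GSV,Lee}. The known converses assume something more about $G/T$, for instance that it is nilpotent
or has unique products. The purpose of such an assumption is to ensure that
\begin{itemize}
\item[(C2)] $U(\Z G)=U(\Z T)G$.
\end{itemize}

Suppose that $G$ is torsion-free and $K$ is a field. The {\em trivial units} of $KG$ are the non-zero scalar multiples
of the elements of $G$. In this case (C1) is empty and (C2) is Higman's conjecture that $\Z G$ has only trivial units.
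Non-trivial units are now known to exist: they were found by Gardam over ${\mathbb F}_2$ \cite{Ga1} and over $\C$
\cite{Ga2}, by Murray in every positive characteristic \cite{Mu}, and recently also over $\Z$ (see \cite{BM} and its
references). Thus the descriptions of the integral group rings whose unit group is solvable, satisfies a group identity
or has no free pair are incomplete, and what is missing is to decide whether this can happen when (C2) fails. The
closest result that we know concerns one group ring: for the Promislow group $P$, Gardam \cite{Ga1} found free pairs in
$U({\mathbb F}_2P)$ by mapping explicit units to the group algebra of the infinite dihedral group.

We settle the problem for solvability and for group identities over all groups, and for free pairs over a class which
includes the groups considered by Hartley and Pickel. We begin with a criterion for commutativity in which no group ring
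is involved.

\begin{theorem}\label{Positive}
Let $x$ and $y$ be positive invertible elements of a unital $C^*$-algebra. If $\GEN{x,y}$ satisfies a group identity,
then $xy=yx$.
\end{theorem}

Next we turn to torsion-free groups. Recall that the {\em elementary amenable} groups form the smallest class which
contains the finite and the abelian groups and is closed under subgroups, quotients, extensions and directed unions.
They include the solvable-by-finite groups, and they have no free pairs.

\begin{theorem}\label{TF}
Let $K$ be a field and $G$ a torsion-free group.
\begin{enumerate}
\item If $G$ is elementary amenable and $u$ is a non-trivial unit of $KG$, then there are $g\in G$ and
$v\in\GEN{G,u}$ such that $(g,vgv\inv)$ is a free pair.
\item Every solvable subgroup of $U(KG)$ normalized by $G$ consists of trivial units.
\end{enumerate}
\end{theorem}

The proof of (1) uses matrices over a division ring, where the Tits alternative is false in general \cite{Li}. Free
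pairs in the division ring of fractions of $KG$, for $G$ non-abelian and solvable-by-finite, were obtained by Bell and
Gon\c{c}alves \cite{BG}; here they have to be found in $KG$ itself. We prove Theorem~\ref{TF} for crossed products.
This allows us to deal with torsion and, together with Theorem~\ref{Positive}, it gives our main results.

\begin{theorem}\label{GI}
Let $G$ be an arbitrary group. Then $U(\Z G)$ satisfies a group identity (resp. is solvable) if and only if $G$
satisfies a group identity (resp. is solvable) and {\rm (C1)} and {\rm (C2)} hold.
\end{theorem}

\begin{theorem}\label{Free}
Let $G$ be a group which is elementary amenable or locally residually finite. Then $U(\Z G)$ has no free pair if and
only if $G$ has no free pair and {\rm (C1)} and {\rm (C2)} hold.
\end{theorem}

In both theorems the new assertion is the necessity of (C2). In particular, if a torsion-free group $G$ violates
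Higman's conjecture, then $U(\Z G)$ satisfies no group identity. Condition (C2) cannot be omitted
(Example~\ref{Prom}). It is a condition on the ring, and we do not determine the groups for which it holds. Nor do we
know whether Theorem~\ref{Free} is true for all groups. In the last section we give a version of Theorem~\ref{Free} for
fields of characteristic $0$.

\section{Proof of Theorem~\ref{Positive}}

Since a free group of finite rank embeds in one of rank $2$, it is enough to consider group identities in two variables.
We need two lemmas. The idea in the first one, of pairing a nilpotent element with its adjoint, comes from Marciniak and
Sehgal \cite{MS} and Salwa \cite{Sa}.

\begin{lemma}\label{Nilpotent}
Let $e$ be a non-zero nilpotent element of a unital $C^*$-algebra and $w$ a non-trivial element of the free group of
rank $2$. Then $w(\exp(te),\exp(te^*))\ne 1$ for some $t\in\C$.
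\end{lemma}

\begin{proof}
Let $d\ge 1$ be such that $a=e^d\ne 0=e^{d+1}$. Write $w$ as an alternating product of $k\ge1$ powers of the two
generators, with non-zero exponents $n_1,\dots,n_k$. Then $w(\exp(te),\exp(te^*))$ is a polynomial in $t$. Its
coefficient of $t^{dk}$ is $\prod_i(n_i^d/d!)$ times an alternating product of $k$ factors $a$ and $a^*$. This product
is a factor of a power of $a^*a$, and $\|(a^*a)^m\|=\|a\|^{2m}\ne 0$. So the polynomial is not constant.
\end{proof}

\begin{lemma}\label{Interpolation}
Let $X$ and $Y$ be self-adjoint elements of a unital $C^*$-algebra, and let $L$ be the group generated by all the
elements $\exp(zX)$ and $\exp(zY)$ with $z\in\C$. If $\GEN{\exp X,\exp Y}$ satisfies the identity $w=1$, then so does
$L$.
\end{lemma}

\begin{proof}
We use the following case of Carlson's Theorem \cite[Section 9.2]{Bo}: an entire function which vanishes on $\Z$ and
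satisfies $|f(z)|\le Ce^{c|{\rm Re}\,z|}$, for some constants $C$ and $c$, is zero. Composing with bounded linear
functionals, we may apply it to functions with values in a Banach space.

Fix $X_1,\dots,X_m\in\{X,Y\}$ and $k\le m$, and put
$$F(z_1,\dots,z_m)=w\Big(\prod_{i\le k}\exp(z_iX_i),\ \prod_{i>k}\exp(z_iX_i)\Big)-1.$$
By hypothesis $F$ vanishes on $\Z^m$. As $X_i$ is self-adjoint, $\|\exp(\pm zX_i)\|\le e^{\|X_i\|\,|{\rm Re}\,z|}$.
Hence Carlson's Theorem applies to $F$ as a function of one variable, when the others are given arbitrary complex
values. By induction on $j$, $F$ vanishes on $\C^j\times\Z^{m-j}$, and so $F=0$.
\end{proof}

{\em Proof of Theorem~\ref{Positive}.} Let $\A$ be the $C^*$-algebra, $X=\log x$ and $Y=\log y$. Suppose that
$\GEN{x,y}$ satisfies the identity $w=1$ and that $xy\ne yx$. Then $XY\ne YX$. Let $\overline L$ be the norm closure in
$U(\A)$ of the group $L$ of Lemma~\ref{Interpolation}. It is a group, it is closed under $*$, and it satisfies $w=1$.
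Put
$$\g=\{Z\in\A : \exp(zZ)\in\overline L \mbox{ for all } z\in\C\}.$$
This set contains $X$ and $Y$, it is norm closed, and it is invariant under $*$ and under conjugation by $L$. It is a
complex subspace, by the formula $\exp(Z+Z')=\lim_n(\exp(Z/n)\exp(Z'/n))^n$. Differentiating $\exp(tX)Z\exp(-tX)$ at
$t=0$, we see that $\delta(Z)=XZ-ZX$ defines a bounded operator $\delta$ on the Banach space $\g$. It is not zero,
because $\delta(Y)\ne 0$.

For real $t$, the operator $\exp(it\delta)$ is conjugation by the unitary $\exp(itX)$, so it is an invertible isometry
of $\g$. By a theorem of Gelfand \cite{Ge}, an invertible isometry with spectrum $\{1\}$ is the identity. Therefore, if
the spectrum of $\delta$ were $\{0\}$, we would have $\exp(it\delta)=1$ for all $t$ and hence $\delta=0$. So the
spectrum of $\delta$ has a boundary point $\lambda\ne 0$. Boundary points of the spectrum are approximate eigenvalues,
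and thus there are $e_n\in\g$ with $\|e_n\|=1$ and $\|\delta(e_n)-\lambda e_n\|\to 0$.

Let $e$ be the class of the sequence $(e_n)$ in the $C^*$-algebra $\ell^\infty(\A)/c_0(\A)$, in which we identify $\A$
with the constant sequences. Then $e\ne 0$ and $Xe-eX=\lambda e$. It follows that $Xe^k-e^kX=k\lambda e^k$, so $e^k=0$
as soon as $k|\lambda|>2\|X\|$. On the other hand $\exp(te_n)$ and $\exp(te_n^*)$ belong to $\overline L$ for all $n$,
and hence $w(\exp(te),\exp(te^*))=1$ for all $t\in\C$. This contradicts Lemma~\ref{Nilpotent}. \qed

\section{Diagonal matrices and free pairs}

Throughout this section $\Delta$ is a division ring with a non-archimedean absolute value $|\cdot|$, and $V$ is a right
$\Delta$-vector space with basis $e_1,\dots,e_n$. We call $s\in{\rm GL}(V)$ {\em regular} if $se_i=e_i\lambda_i$ for
all $i$, with $|\lambda_1|,\dots,|\lambda_n|$ pairwise different. The positive powers of a regular element are regular.
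A {\em coordinate subspace} is a subspace spanned by some of the $e_i$.

\begin{lemma}\label{Coordinate}
Every subspace invariant under a regular element is a coordinate subspace.
\end{lemma}

\begin{proof}
Let $W\ne 0$ be invariant under the regular element $s$. Take $0\ne v\in W$ with the least possible number of non-zero
coordinates, and scale it so that $v=e_i+\sum_{j\ne i}e_jc_j$. The vector $sv-v\lambda_i\in W$ has fewer non-zero
coordinates, so it is zero. Thus $\lambda_jc_j=c_j\lambda_i$ for $j\ne i$, and taking absolute values we get $c_j=0$.
So every non-zero invariant subspace contains some $e_i$. Consequently the intersection of $W$ with the span of
$\{e_j:e_j\notin W\}$ is zero, and $W$ is spanned by the $e_i$ that it contains.
\end{proof}

The next lemma replaces the usual appeal to Zariski connectedness. Its proof is Furstenberg's argument on stationary
measures \cite{Fu}.

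\begin{lemma}\label{Entries}
Let $\Lambda$ be a countable subgroup of ${\rm GL}(V)$ such that $0$ and $V$ are the only subspaces with a finite
$\Lambda$-orbit. Then there is $\gamma\in\Lambda$ such that all the entries of $\gamma$ and of $\gamma\inv$ are
non-zero.
\end{lemma}

\begin{proof}
Choose a probability measure $\mu$ on $\Lambda$ with $\mu(g)=\mu(g\inv)>0$ for all $g$. For $E\subseteq\Lambda$ let
$\nu(E)$ be the limit of $\frac1k\sum_{j=1}^k\mu^{*j}(E)$ along a fixed non-principal ultrafilter. Then $\nu$ is a
finitely additive probability on the subsets of $\Lambda$, and
$$\nu(E\inv)=\nu(E),\qquad \nu(E)=\sum_{g\in\Lambda}\mu(g)\,\nu(g\inv E).$$

Fix $0\ne v\in V$, and put $f(W)=\nu(\{\gamma:\gamma v\in W\})$ for each subspace $W$. Let $d$ be the least dimension
of a subspace with $f(W)>0$. Then $d\ge 1$. Two different subspaces of dimension $d$ meet in a subspace on which $f$
vanishes, so the values of $f$ on the subspaces of dimension $d$ add up to at most $1$. Hence $f$ attains a maximum on
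these subspaces, and does so only finitely many times. As $f(W)=\sum_g\mu(g)f(g\inv W)$, the subspaces where the maximum
is attained are permuted by $\Lambda$. Therefore $d=n$, that is, $f$ vanishes on all proper subspaces.

Taking $v=e_i$ and a coordinate hyperplane for $W$, we find that the set $E$ of elements of $\Lambda$ with some zero
entry has $\nu(E)=0$. Then $\nu(E\cup E\inv)=0$, and any $\gamma\notin E\cup E\inv$ will do.
\end{proof}

The following is the ping-pong argument of Tits \cite{Ti}. In this form, with a diagonalizable operator, it was applied
to units of group rings in \cite{GP,GR}.

\begin{lemma}\label{PingPong}
Let $n\ge 2$, let $s$ be regular, and let $\gamma\in{\rm GL}(V)$ be such that $\gamma$ and $\gamma\inv$ have no zero
entries. Then $(s^m,\gamma s^m\gamma\inv)$ is a free pair for all large $m$.
\end{lemma}

\begin{proof}
Order the basis so that $|\lambda_1|>\dots>|\lambda_n|$. Let $c$ and $C$ be the least and the greatest absolute value of
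an entry of $\gamma$ or $\gamma\inv$, and let $\varepsilon=c/C$. Put
$$\Omega_k=\Big\{\sum_i e_ic_i : |c_i|<\varepsilon|c_k| \mbox{ for all } i\ne k\Big\},\qquad
\Omega=\Omega_1\cup\Omega_n.$$
Let $v=\sum e_ic_i\in\Omega_k$. In each coordinate $d_j$ of $\gamma^{\pm1}v$, the term containing $c_k$ has absolute
value between $c|c_k|$ and $C|c_k|$, and the other terms have absolute value less than $c|c_k|$. Thus
$\varepsilon\le|d_i|/|d_j|\le\varepsilon\inv$ for all $i$ and $j$. In particular $\Omega\cap\gamma\Omega=\emptyset$.

Suppose that $(|\lambda_{i+1}|/|\lambda_i|)^m<\varepsilon^2$ for all $i<n$. Then $s^l\gamma^{\pm1}v$ lies in $\Omega_1$
if $l\ge m$, and in $\Omega_n$ if $l\le-m$. So every non-zero power of $s^m$ maps $\gamma\Omega$ into $\Omega$, and
every non-zero power of $\gamma s^m\gamma\inv$ maps $\Omega$ into $\gamma\Omega$. The ping-pong lemma finishes the
proof.
\end{proof}

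\begin{proposition}\label{Monomial}
Let $\Lambda$ be a countable subgroup of ${\rm GL}(V)$ containing a regular element $s$. Assume that the lines
$e_1\Delta,\dots,e_n\Delta$ lie in one $\Lambda$-orbit. Then either $\Lambda$ permutes these lines, or
$(s^m,\gamma s^m\gamma\inv)$ is a free pair for some $\gamma\in\Lambda$ and some $m\ge1$.
\end{proposition}

\begin{proof}
Among the non-zero subspaces with a finite $\Lambda$-orbit, choose $W$ of least dimension. Every subspace in the orbit
of $W$ is invariant under a positive power of $s$, so it is a coordinate subspace by Lemma~\ref{Coordinate}. If
$\dim W=1$, this orbit is therefore $\{e_1\Delta,\dots,e_n\Delta\}$.

Assume that $\dim W\ge2$. The stabilizer $\Lambda_0$ of $W$ has finite index in $\Lambda$. By the choice of $W$, the
only subspaces of $W$ with a finite $\Lambda_0$-orbit are $0$ and $W$. Moreover, a positive power of $s$ lies in
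$\Lambda_0$ and acts on $W$ as a regular element. Lemmas~\ref{Entries} and~\ref{PingPong} give a pair of the required
form whose restriction to $W$ is free, and then the pair itself is free.
\end{proof}

\section{Proof of Theorem~\ref{TF}}\label{SecTF}

We work with crossed products, described as follows. Let $R$ be a ring, $D$ a division subring of $R$, and $\Gamma$ a
subgroup of $U(R)$ which normalizes $D$. Put $\Gamma_0=\Gamma\cap D$ and $Q=\Gamma/\Gamma_0$. For $q\in Q$ let
$R_q=\gamma D$, where $\gamma\in\Gamma$ represents $q$. We assume throughout this section that
$$R=\bigoplus_{q\in Q}R_q,\qquad Q \mbox{ is torsion-free},\qquad \Gamma_0 \mbox{ is locally finite}.$$
The support $\supp(r)\subseteq Q$ of $r\in R$ is the set of degrees of its non-zero components, and a unit is
{\em trivial} if its support has one element. Taking $R=KG$, $D=K$ and $\Gamma=G$, Theorem~\ref{TF} becomes a special
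case of Propositions~\ref{EA} and~\ref{Solvable} below.

For $H\le Q$ let $R_H=\bigoplus_{q\in H}R_q$, and let $\Gamma_H$ be the preimage of $H$ in $\Gamma$. The projection
$R\to R_H$ is a map of $R_H$-bimodules, so a unit of $R$ which lies in $R_H$ is a unit of $R_H$. We use the following
theorem of Kropholler, Linnell and Moody \cite{KLM}; see also \cite[Lemma 2.5]{LS}.

\begin{theorem}\label{KLM}
A crossed product of a division ring and a torsion-free elementary amenable group is an Ore domain.
\end{theorem}

The next lemma is well known.

\begin{lemma}\label{Crystal}
An infinite finitely generated elementary amenable group $H$ has normal subgroups $N<B$ such that $H/B$ is finite, and
$A=B/N$ is a non-trivial free abelian group of finite rank on which $H/B$ acts faithfully by conjugation.
\end{lemma}

\begin{proof}
Consider the groups in which every infinite finitely generated subgroup has a subgroup of finite index that maps onto
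$\Z$. This class contains the finite and the abelian groups, and is closed under extensions and directed unions. By
\cite{Ch}, these two operations suffice to produce all elementary amenable groups. So $H$ has a normal subgroup $H_1$ of
finite index with infinite abelianization. Let $H/N$ be the quotient of the virtually abelian group $H/H_1'$ by its
largest finite normal subgroup. Take a normal free abelian subgroup of finite index in $H/N$, and let $A=B/N$ be its
centralizer. By Schur's Theorem $A'$ is finite, hence trivial, and likewise the torsion subgroup of $A$ is trivial.
Finally, $A$ is its own centralizer in $H/N$.
\end{proof}

\begin{proposition}\label{EA}
If $Q$ is elementary amenable and $u$ is a non-trivial unit of $R$, then there are $g\in\Gamma$ and
$v\in\GEN{\Gamma,u}$ such that $(g,vgv\inv)$ is a free pair.
\end{proposition}

\begin{proof}
Multiplying $u$ by an element of $\Gamma$, we may assume that $1\in\supp(u)$. Replacing $R$ and $\Gamma$ by $R_H$ and
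$\Gamma_H$, for $H=\GEN{\supp(u)}$, we may also assume that $\supp(u)$ generates $Q$. Then $Q$ is infinite and finitely
generated. Take $N$, $B$ and $A=B/N$ as in Lemma~\ref{Crystal}, and fix an injective homomorphism $\varphi:A\to\R$. The
ring $R_B$ is graded by $A$, and it is an Ore domain by Theorem~\ref{KLM}. For $0\ne r\in R_B$ let $\deg_+r$ and
$\deg_-r$ be the greatest and the least value of $\varphi$ on the degrees of the non-zero components of $r$. Since $R_B$
is a domain and $\varphi$ is injective, $\deg_\pm(rr')=\deg_\pm r+\deg_\pm r'$.

\begin{quote}
{\em Claim. $u\notin R_B$.}
\end{quote}

Otherwise $u\inv\in R_B$, and $\deg_+u+\deg_+u\inv=0=\deg_-u+\deg_-u\inv$. Hence $\deg_+u=\deg_-u$, so $\supp(u)$ lies
in one coset of $N$. As $1\in\supp(u)$, this gives $Q=N$, which is false. The claim is proved.

The formula $|r|=\exp(\deg_+r)$ defines a non-archimedean absolute value on $R_B$. It extends to the division ring of
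fractions $\Delta$ of $R_B$ by $|rt\inv|=|r|/|t|$ (see \cite[Section 9.1]{Co}). Let $t_1=1,t_2,\dots,t_n$ be a
transversal of $\Gamma_B$ in $\Gamma$. It is a basis of $R$ as a right $R_B$-module. Thus $V=R\otimes_{R_B}\Delta$ has
the basis $e_i=t_i\otimes1$, and $U(R)$ acts linearly on $V$ by left multiplication.

Each non-trivial element of $Q/B$ fixes a subgroup of $A$ of smaller rank. So there is $a\in A$ whose $n$ conjugates
$a^{t_1},\dots,a^{t_n}$ are different. Let $s\in\Gamma_B$ map to $a$. Then
$$se_i=e_i\,(t_i\inv st_i)\qquad\mbox{and}\qquad |t_i\inv st_i|=\exp\varphi(a^{t_i}),$$
so $s$ acts as a regular element. Moreover $t_ie_1=e_i$. Therefore Proposition~\ref{Monomial} applies to the image of
$\GEN{s,t_1,\dots,t_n,u}$ in ${\rm GL}(V)$.

Write $u=\sum t_ir_i$ with $r_i\in R_B$, so that $ue_1=\sum e_ir_i$. We have $r_1\ne0$ because $1\in\supp(u)$, and
$r_i\ne0$ for some $i>1$ by the claim. Hence $u$ does not permute the lines $e_i\Delta$. So there are
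$v\in\GEN{\Gamma,u}$ and $m\ge1$ such that $s^m$ and $vs^mv\inv$ act on $V$ as a free pair, and we take $g=s^m$.
\end{proof}

To pass to arbitrary torsion-free groups we need a combinatorial lemma. We write $t^g=g\inv tg$.

\begin{lemma}\label{Supports}
Let $E$ be a group generated by a finite set $S$, such that every non-trivial conjugacy class of $E$ is infinite.
Assume that $SS^g\subseteq S^gS$ for every $g\in E$ with $|SS^g|=|S|^2$. Then $E=1$.
\end{lemma}

\begin{proof}
Call $g$ {\em generic} if $|SS^g|=|S|^2$. If $g$ is not generic, then $s_1t_1^g=s_2t_2^g$ for some
$s_1,s_2,t_1,t_2\in S$ with $t_1\ne t_2$. This says that $(t_2t_1\inv)^g=s_2\inv s_1$, which confines $g$ to one coset
of the centralizer of $t_2t_1\inv$. Thus the non-generic elements are covered by finitely many cosets of subgroups of
infinite index.

For each generic $g$ choose a map $\pi_g:S\times S\to S\times S$ such that $st^g=(t')^gs'$ whenever
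$\pi_g(s,t)=(s',t')$. Suppose that $g$ and $k$ are generic and $\pi_g=\pi_k$. For $s,t\in S$ and $(s',t')=\pi_g(s,t)$ we
have
$$s\,t^g(t^k)\inv s\inv=(st^g)(st^k)\inv=(t')^g\big((t')^k\big)\inv.$$
So conjugation by each $s\in S$ maps the finite set $Y=\{t^g(t^k)\inv:t\in S\}$ into itself, and hence onto itself. Then
$Y$ is a union of finite conjugacy classes of $E$, that is, $Y=\{1\}$. Therefore $gk\inv$ centralizes $S$, and as the
centre of $E$ is trivial, $g=k$. There are only finitely many possibilities for $\pi_g$, so there are only finitely many
generic elements.

If $E\ne1$ then $E$ is infinite, and we have covered it by finitely many cosets of subgroups of infinite index. This is
impossible by a lemma of B.~H.~Neumann \cite{Ne}.
\end{proof}

\begin{proposition}\label{Solvable}
Every solvable subgroup $M$ of $U(R)$ normalized by $\Gamma$ consists of trivial units.
\end{proposition}

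\begin{proof}
By induction on the derived length we may assume that $M'$ consists of trivial units. Let $x\in M$ and
$H=\GEN{\supp(x)}$. Let $L$ be the largest elementary amenable normal subgroup of $H$, and $E=H/L$. Then $E$ has no
non-trivial elementary amenable normal subgroup. The elements of $E$ with finitely many conjugates form a normal
subgroup which is locally centre-by-finite, so every non-trivial conjugacy class of $E$ is infinite. The degrees of the
elements of $M'\cap R_H$ form a solvable normal subgroup of $H$, and hence $M'\cap R_H\subseteq R_L$.

The ring $R_H$ is graded by $E$, with components $\gamma R_L=R_L\gamma$ for $\gamma\in\Gamma_H$. By Theorem~\ref{KLM},
a product of non-zero homogeneous elements for this grading is non-zero. Let $S$ be the image of $\supp(x)$ in $E$, and
let $\gamma\in\Gamma_H$ have image $g\in E$. If $|SS^g|=|S|^2$, then the set of $E$-degrees occurring in $xx^\gamma$ is
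exactly $SS^g$. But $xx^\gamma=x^\gamma xc$ with $c\in M'\cap R_H\subseteq R_L$, and the degrees occurring in
$x^\gamma xc$ belong to $S^gS$. By Lemma~\ref{Supports}, $E=1$.

Thus $H$ is elementary amenable, and so are $\Gamma_H$ and $M\Gamma_H$. In particular $\GEN{\Gamma_H,x}$ has no free
pair. By Proposition~\ref{EA}, applied to $R_H$, the unit $x$ is trivial.
\end{proof}

This completes the proof of Theorem~\ref{TF}.

\section{Proof of Theorems~\ref{GI} and~\ref{Free}}

For $r=\sum r_gg\in\C G$ put $r^*=\sum\overline{r_g}\,g\inv$ and $\tau(r)=r_1$. Then $\tau(r^*r)=\sum|r_g|^2$, and $*$
is the adjoint for the action of $\C G$ on $\ell^2(G)$. We first recall why (C1) is necessary.

\begin{lemma}[\cite{HP,MS}]\label{Torsion}
If $U(\Z G)$ has no free pair, then {\rm (C1)} holds.
\end{lemma}

\begin{proof}
If $h\in G$ has finite order and $\GEN h$ is not normal, then $\Z G$ has a bicyclic unit $\beta\ne1$, and
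$(\beta,\beta^*)$ is a free pair by \cite{MS}. So all finite cyclic subgroups are normal. Then the torsion elements form
a locally finite subgroup $T$, whose subgroups are normal in $G$. By \cite{HP}, each finite subgroup of $T$ is abelian
or a Hamiltonian $2$-group, and hence the same is true of $T$.
\end{proof}

Let $K$ be a field of characteristic $0$. We say that $KG$ is {\em admissible} if the torsion elements of $G$ form a
locally finite subgroup $T$ and, for every finite $F\le T$, the algebra $KF$ is a direct product of division rings and
its idempotents are central in $KG$.

If (C1) holds, then $\Q G$ is admissible. Indeed, $F$ is then abelian or of the form $Q_8\times C_2^k$. So each simple
component of $\Q F$ is a cyclotomic field or the division algebra of rational quaternions, and different components
afford representations of $F$ with different kernels. These kernels are normal in $G$, so conjugation by $G$ fixes every
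component.

Assume that $KG$ is admissible. For each $\alpha\in KT$ there are $\beta\in KT$ and an idempotent $e\in KT$, central in
$KG$, with $\alpha\beta=\beta\alpha=e$ and $\alpha=\alpha e$. It follows that every ideal of $KT$ is invariant under
conjugation by $G$, that $KT/\m$ is a division ring for every maximal ideal $\m$, and that the maximal ideals have zero
intersection. Therefore
$$R(\m)=KG/\m KG$$
is a crossed product as in Section~\ref{SecTF}. Here $D=KT/\m$, the groups $\Gamma$ and $\Gamma_0$ are the images of $G$
and $T$, and $Q=G/T$.

\begin{lemma}\label{Patching}
Let $KG$ be admissible, and let $u\in U(KG)$ map to a trivial unit of $R(\m)$ for every maximal ideal $\m$ of $KT$. Then
\begin{equation}\label{Form}
u=(g_1e_1+\dots+g_ke_k)\,\alpha,
\end{equation}
where $g_i\in G$, $\alpha\in U(KT)$ and the $e_i$ are orthogonal idempotents of $KT$ with sum $1$. If moreover
$u\in U(\Z G)$, then $u\in U(\Z T)G$.
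\end{lemma}

\begin{proof}
Write $u=\sum_{i=1}^kg_i\alpha_i$ and $u\inv=\sum_{i=1}^k\beta_ig_i\inv$, where the $g_i$ lie in different cosets of $T$
and $\alpha_i,\beta_i\in KT$ (some may be zero). For each $\m$ there is an index $i$ such that
$\beta_i\alpha_i\equiv\alpha_i\beta_i\equiv1$ modulo $\m$, and $\alpha_j,\beta_j\in\m$ for $j\ne i$. Put
$e_i=\beta_i\alpha_i$ and $\alpha=\sum\alpha_i$. Then the $e_i$ are orthogonal idempotents with sum $1$, the element
$\sum\beta_i$ is the inverse of $\alpha$, and $\alpha_i=e_i\alpha$, because all this is true modulo every $\m$. If
$u\in U(\Z G)$, then $\alpha\in U(\Z T)$ and $e_i\in\Z T$. The only idempotents in the integral group ring of a finite
group are $0$ and $1$, so $u=g_i\alpha$ for some $i$. Finally, $G$ normalizes $U(\Z T)$.
\end{proof}

\begin{proposition}\label{Commute}
Assume that {\rm (C1)} holds and that the elements $u^*u$, with $u\in U(\Z G)$, commute with each other. Then
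{\rm (C2)} holds.
\end{proposition}

\begin{proof}
These elements generate an abelian group $M$, and $G$ normalizes $M$ because $(u^*u)^g=(ug)^*(ug)$. By
Proposition~\ref{Solvable}, the image of $M$ in each $R(\m)$ consists of trivial units. So $M\subseteq U(\Z T)G$, by
Lemma~\ref{Patching}.

Let $u\in U(\Z G)$. The support of $u^*u$ lies in one coset of $T$, and $\tau(u^*u)>0$. Hence $u^*u\in\Z T$. Write
$u=\sum_{i=1}^kg_i\alpha_i$, with the $g_i$ in different cosets of $T$ and $0\ne\alpha_i\in\Z T$. Comparing the parts
supported on $T$, we get $u^*u=\sum_i\alpha_i^*\alpha_i$. So, for $v=u\inv$,
$$1=\tau(v^*u^*uv)=\sum_{i=1}^k\tau\big((\alpha_iv)^*(\alpha_iv)\big).$$
Each summand is a positive integer, since $0\ne\alpha_iv\in\Z G$. Thus $k=1$, and $u=g_1\alpha_1\in U(\Z T)G$.
\end{proof}

{\em Proof of Theorems~\ref{GI} and~\ref{Free}.} Assume first that (C1) and (C2) hold. The group $U(\Z T)$ is abelian if
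$T$ is abelian, and it is $\pm T$ otherwise, by Higman's Theorem \cite{Hi}. So it is a metabelian normal subgroup of
$U(\Z G)$, with quotient $G/T$. Solvability, the existence of a group identity and the absence of free pairs are all
preserved by quotients and extensions. This proves the sufficiency in both theorems.

Conversely, each of these three properties passes from $U(\Z G)$ to $G$, and implies (C1) by Lemma~\ref{Torsion}. It
remains to prove (C2). There are three cases.

Suppose that $U(\Z G)$ satisfies a group identity, as it does if it is solvable. The elements $u^*u$ are positive
invertible operators on $\ell^2(G)$, so they commute by Theorem~\ref{Positive}. Now apply Proposition~\ref{Commute}.

Suppose that $G$ is locally residually finite and $U(\Z G)$ has no free pair. Let $x=u^*u$ and $y=v^*v$, with
$u,v\in U(\Z G)$, and assume that $xy\ne yx$. The supports of $u$ and $v$ generate a residually finite group $H$, which
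has a finite quotient $\overline H$ into which $\supp(xy-yx)$ maps injectively. The images of $x$ and $y$ are then
non-commuting positive invertible operators on the finite dimensional space $\ell^2(\overline H)$. By
Theorem~\ref{Positive}, the group that they generate is not solvable-by-finite. By the Tits alternative \cite{Ti} it
contains a free pair, which lifts to $\GEN{x,y}$. This is a contradiction, so Proposition~\ref{Commute} applies again.

Finally, suppose that $G$ is elementary amenable and $U(\Z G)$ has no free pair. For $u\in U(\Z G)$, the image of
$\GEN{G,u}$ in $R(\m)$ has no free pair either. By Proposition~\ref{EA}, $u$ maps to a trivial unit of every $R(\m)$,
and Lemma~\ref{Patching} gives (C2). \qed

\section{Examples and questions}

\begin{example}\label{Prom}
The Promislow group
$$P=\GEN{a,b\mid b\inv a^2b=a^{-2},\ a\inv b^2a=b^{-2}}$$
is torsion-free, metabelian and abelian-by-finite, so it satisfies (C1). It does not satisfy (C2), by \cite{BM}. By
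Theorem~\ref{TF}, $\GEN{P,u}$ contains a free pair for every non-trivial unit $u$ of $\Z P$. Hence (C2) cannot be
omitted from Theorem~\ref{GI} or Theorem~\ref{Free}.
\end{example}

Over a field the ring $KT$ has non-trivial idempotents, and (C2) has to be modified accordingly.

\begin{theorem}\label{Fields}
Let $K$ be a field of characteristic $0$ and $G$ an elementary amenable group. Then $U(KG)$ has no free pair if and only
if the torsion elements of $G$ form an abelian subgroup $T$, the idempotents of $KT$ are central in $KG$, and every unit
of $KG$ has the form {\rm (\ref{Form})}.
\end{theorem}

\begin{proof}
Assume that $U(KG)$ has no free pair. Then (C1) holds by Lemma~\ref{Torsion}. The multiplicative group of the rational
quaternions maps onto ${\rm SO}_3(\Q)$, which contains a free pair. So $G$ does not contain $Q_8$, and $T$ is abelian.

Let $e\in KT$ be an idempotent. Its coefficients generate a subfield $K_0$ that we may embed in $\C$. Then $e^*=e$,
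because $e$ is a sum of primitive idempotents of $\C F$ for a finite abelian group $F$. For $g\in G$, the elements
$a=(1-e)ge$ and $a^*=eg\inv(1-e)$ belong to $K_0G$ and have square zero. If $a\ne0$, then $aa^*$ is not nilpotent. But,
in a ring of characteristic $0$, if $a^2=b^2=0$ and $ab$ is not nilpotent, then $(1+a,1+mb)$ is a free pair for some
positive integer $m$ (Salwa \cite{Sa}; see also \cite[Corollary 3.1]{GR}). Therefore $a=a^*=0$ for all $g$, and $e$ is
central. Thus $KG$ is admissible. By Proposition~\ref{EA} and Lemma~\ref{Patching}, every unit has the form
(\ref{Form}).

Conversely, assume that the three conditions hold. After taking a common refinement, any two units can be written in the
form (\ref{Form}) with the same idempotents $e_1,\dots,e_k$. The elements $\sum g_ie_i$, with $g_i\in G$, form a
homomorphic image of $G^k$ which normalizes the abelian group $U(KT)$. So the two units lie in an elementary amenable
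group, and they are not a free pair.
\end{proof}

Our proofs leave two questions open. By Proposition~\ref{Commute}, the first has an affirmative answer if one can show
that two non-commuting units $u^*u$ and $v^*v$ of an integral group ring always generate a group with a free pair.

\begin{question}
Does Theorem~\ref{Free} hold for every group $G$?
\end{question}

\begin{question}
Let $K$ be a field and $G$ a torsion-free group such that $U(KG)$ satisfies a group identity. Are all the units of $KG$
trivial?
\end{question}

\begin{thebibliography}{99}

\bibitem{BM} L. Bartholdi and R. Mikhailov, Twisted-unitary units in the integral group ring of the Promislow group,
arXiv:2612.05945.

\bibitem{BG} J. P. Bell and J. Z. Gon\c{c}alves, On free subgroups in division rings, arXiv:1812.01698.

\bibitem{Bo} R. P. Boas, {\em Entire Functions}, Academic Press, 1954.

\bibitem{Ch} C. Chou, Elementary amenable groups, Illinois J. Math. 24 (1980), 396--407.

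\bibitem{Co} P. M. Cohn, {\em Skew Fields. Theory of General Division Rings}, Cambridge University Press, 1995.

\bibitem{Fu} H. Furstenberg, Noncommuting random products, Trans. Amer. Math. Soc. 108 (1963), 377--428.

\bibitem{Ga1} G. Gardam, A counterexample to the unit conjecture for group rings, Ann. of Math. 194 (2021), 967--979.

\bibitem{Ga2} G. Gardam, Non-trivial units of complex group rings, arXiv:2312.05240.

\bibitem{Ge} I. Gelfand, Zur Theorie der Charaktere der Abelschen topologischen Gruppen, Mat. Sbornik 9 (1941), 49--50.

\bibitem{GSV} A. Giambruno, S. K. Sehgal and A. Valenti, Group identities on units of group algebras, J. Algebra 226
(2000), 488--504.

\bibitem{GP} J. Z. Gon\c{c}alves and D. S. Passman, Linear groups and group rings, J. Algebra 295 (2006), 94--118.

\bibitem{GR} J. Z. Gon\c{c}alves and \'A. del R\'{\i}o, Bicyclic units, Bass cyclic units and free groups,
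arXiv:math/0612091.

\bibitem{HP} B. Hartley and P. F. Pickel, Free subgroups in the unit groups of integral group rings, Canad. J. Math. 32
(1980), 1342--1352.

\bibitem{Hi} G. Higman, The units of group-rings, Proc. London Math. Soc. 46 (1940), 231--248.

\bibitem{KLM} P. H. Kropholler, P. A. Linnell and J. A. Moody, Applications of a new $K$-theoretic theorem to soluble
group rings, Proc. Amer. Math. Soc. 104 (1988), 675--684.

\bibitem{Lee} G. T. Lee, {\em Group Identities on Units and Symmetric Units of Group Rings}, Springer, 2010.

\bibitem{Li} A. I. Lichtman, On subgroups of the multiplicative group of skew fields, Proc. Amer. Math. Soc. 63 (1977),
15--16.

\bibitem{LS} P. A. Linnell and T. Schick, Finite group extensions and the Atiyah conjecture, J. Amer. Math. Soc. 20
(2007), 1003--1051.

\bibitem{MS} Z. S. Marciniak and S. K. Sehgal, Constructing free subgroups of integral group ring units, Proc. Amer.
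Math. Soc. 125 (1997), 1005--1009.

\bibitem{Mu} A. G. Murray, More counterexamples to the unit conjecture for group rings, arXiv:2106.02147.

\bibitem{Ne} B. H. Neumann, Groups covered by permutable subsets, J. London Math. Soc. 29 (1954), 236--248.

\bibitem{Sa} A. Salwa, On free subgroups of units of rings, Proc. Amer. Math. Soc. 127 (1999), 2569--2572.

\bibitem{Se} S. K. Sehgal, {\em Topics in Group Rings}, Marcel Dekker, 1978.

\bibitem{Ti} J. Tits, Free subgroups in linear groups, J. Algebra 20 (1972), 250--270.

\end{thebibliography}

\end{document}
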